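\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title[A short proof of uniform Sobolev estimates with singular potentials]
{A short proof of uniform Sobolev and quasimode estimates on compact manifolds with $L^{n/2}$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universal uniform Sobolev and quasimode estimates of Blair, Huang, Sire and Sogge~\cite{BHSS} for $-\Delta_g+V$, $V\in L^{n/2}$, for all of their exponents and spectral parameters. Apart from textbook elliptic theory, the only input is Sogge's spectral cluster bound~\cite{Sogge} for the Laplacian at a single exponent. The potential is handled by a Neumann series. We also prove the resolvent estimate for $V\equiv0$, which was quoted in \cite{BHSS}, using an integration by parts and a splitting of the data along one sphere. No further parametrix, oscillatory integral or pseudodifferential operator is needed.
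\end{abstract}

\maketitle

\section{Introduction and main results}

Our aim in this paper is to simplify the proof of the universal estimates of Blair, Huang, Sire and Sogge~\cite[Theorem 1.1]{BHSS} for the Schr\"odinger operators
\begin{equation}\label{HV}
H_V=-\Delta_g+V(x).
\end{equation}
Throughout, $(M,g)$ is a smooth compact Riemannian manifold without boundary of dimension $n\ge3$, and the potential is real-valued with
\begin{equation}\label{V}
V\in L^{n/2}(M).
\end{equation}
We recall in the appendix that $H_V$ is then self-adjoint and bounded from below, with $\Dom(H_V)\subset H^1(M)$. As in \cite{BHSS}, we add a constant to $V$ so that
\begin{equation}\label{spec}
\mathrm{Spec}\,H_V\subset\R_+=[0,\infty).
\end{equation}

Uniform Sobolev inequalities originate in the work of Kenig, Ruiz and Sogge~\cite{KRS} on $\R^n$. For $V\equiv0$ they were proved on compact manifolds in \cite{DKS}, \cite{BSSY} and \cite{ShYa}. Quasimode estimates for critically singular potentials were obtained in \cite{BSS} under an additional Kato class assumption, which was removed in \cite{BHSS} for the exponents below.

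The one deep result that we shall quote is Sogge's theorem~\cite{Sogge} at the critical exponent. If $\chi_k$ is the spectral projection of $\sqrt{-\Delta_g}$ onto $[k-1,k)$, it says that
\begin{equation}\label{sogge}
\|\chi_kf\|_{q_c}\le Ck^{1/q_c}\|f\|_2,\quad k=1,2,\dots,\qquad q_c=\tfrac{2(n+1)}{n-1}.
\end{equation}
From this we shall derive the theorem of \cite{BHSS}, which reads as follows.

\begin{theorem}\label{main}
Let $n\ge3$, let $V$ satisfy \eqref{V} and \eqref{spec}, and fix $\delta>0$. If
\begin{equation}\label{range1}
\min\bigl(q,\,p(q)'\bigr)\ge q_c,\qquad \tfrac1{p(q)}-\tfrac1q=\tfrac2n,
\end{equation}
then
\begin{equation}\label{sob}
\|u\|_q\lesssim\|(H_V-\zeta)u\|_{p(q)},\qquad \zeta\in\Omega_\delta,
\end{equation}
where
\[
\Omega_\delta=\{\Re\zeta\ge1,\ (\Im\zeta)^2\ge\delta\,\Re\zeta\}\cup
\{\Re\zeta<1,\ \dist(\zeta,\R_+)\ge\delta\}.
\]
Moreover, if $2<q\le\frac{2n}{n-4}$ and $n\ge5$, or if $2<q<\infty$ and $n=3,4$, then
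\begin{equation}\label{qm}
\|u\|_q\lesssim\la^{\sigma(q)-1}\|(H_V-\la^2+i\la)u\|_2,\qquad\la\ge1,\ \ u\in\Dom(H_V),
\end{equation}
where
\[
\sigma(q)=\begin{cases}
n(\frac12-\frac1q)-\frac12,& q\ge q_c,\\[2pt]
\frac{n-1}2(\frac12-\frac1q),&2\le q\le q_c.
\end{cases}
\]
\end{theorem}

Here a prime denotes the conjugate exponent, and $p(t)$ is always defined by $1/p(t)=1/t+2/n$. We write $\|T\|_{s\to t}$ for the norm of $T:L^s(M)\to L^t(M)$. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $(M,g)$, $V$, $\delta$ and the exponents, and on nothing else.

We shall prove \eqref{sob} for every $u\in L^{q_c}(M)$, a space that contains $C^\infty(M)$ and $\Dom(H_V)$. For such $u$ we regard $H_Vu=-\Delta_gu+Vu$ as a distribution, and a distribution outside $L^s$ has infinite $L^s$ norm.

The theorem will be reduced to two bounds at the exponent $q_c$ for the unperturbed resolvent $R(\zeta)=(-\Delta_g-\zeta)^{-1}$.

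\begin{proposition}\label{free}
If $\zeta\in\Omega_\delta$ and $\la=|\zeta|^{1/2}\ge1$, then
\begin{align}
\|R(\zeta)\|_{2\to q_c}&\lesssim\la^{\sigma(q_c)-1},\label{free1}\\
\|R(\zeta)\|_{q_c'\to q_c}&\lesssim\la^{-2/(n+1)}.\label{free2}
\end{align}
\end{proposition}

Both bounds are known. The first comes from summing \eqref{sogge}, but the same summation loses a factor $\log\la$ in the second. Frank and Schimmer~\cite{FS} proved \eqref{free2} using the Hadamard parametrix, the Carleson--Sj\"olin theorem and real interpolation, and Burq, Dos Santos Ferreira and Krupchyk~\cite{BDK} proved it using semiclassical Strichartz estimates.

The work closest to ours is that of Cuenin~\cite{Cu}, who discovered that \eqref{sogge} implies \eqref{free2}. He localizes in phase space, passes to a first order evolution equation in one of the coordinates, and applies the Christ--Kiselev lemma; see \cite{St} and \cite{CS} for recent extensions. He also treats $V\in L^{n/2}$, for the dual pairs $(q',q)$ with $q\le\frac{2n}{n-2}$. This gives one of the pairs in \eqref{range1} and part of the range in \eqref{qm}.

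Our proof is simpler than these in two respects. First, the reduction of Theorem~\ref{main} to Proposition~\ref{free}, in \S\ref{sec2}, rests on one lemma. We keep from \cite{BHSS} the splitting of $V$ into a bounded part and a small part. However, near the spectrum we perturb only in $L^{q_c}$, and we reach every larger exponent through the elliptic operator $H_V+\la^2$. The inequalities \eqref{sob} and \eqref{qm} then come from the same computation. This replaces the factorized second resolvent formula, the successive bootstrap arguments and the pseudodifferential cutoffs in \cite[\S2]{BHSS}. A reader who takes the case $V\equiv0$ from the literature, as is done there, can omit \S\ref{sec3}.

Second, in \S\ref{sec3} we remove the logarithm without any analysis in phase space. Let $K$ be the best constant in \eqref{free2}, viewed as a bound for a quadratic form. Cutting a function in two along a suitable sphere will give
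\[
K\le\theta_1K+C\bigl(\la^{-2/(n+1)}K\bigr)^{1/2}
\]
with $\theta_1<1$, unless $K\le\la^{-2/(n+1)}$ already. We have not found this argument in the literature, although its ingredients are familiar. The gain from dividing the mass of a function is the idea behind the lemma of Christ and Kiselev~\cite{CK}. The sphere is chosen as in Har-Peled's proof of the planar separator theorem~\cite{HP}. The interaction between the two pieces is controlled by a Morawetz multiplier~\cite{Mo}, used as in Perthame and Vega~\cite{PV}.

The improvements of Theorem~\ref{main} that are obtained in \cite{BHSS} for special geometries require further information about $\Delta_g$, and we do not reprove them.

\section{Universal bounds for $H_V$: Reduction to the critical exponent}\label{sec2}

In this section we deduce Theorem~\ref{main} from Proposition~\ref{free}. For $\la\ge1$ let $G_\la=(-\Delta_g+\la^2)^{-1}$. We shall use the standard elliptic bounds
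\begin{equation}\label{ell}
\|G_\la\|_{s\to t}\lesssim\la^{n(\frac1s-\frac1t)-2},\qquad
\|\nabla G_\la\|_{s\to s}\lesssim\la^{-1},
\end{equation}
which hold for $1<s\le t<\infty$ with $\frac1s-\frac1t\le\frac2n$ (see the appendix), and the identity
\begin{equation}\label{id}
R(\zeta)=G_\la+(\zeta+\la^2)R(\zeta)G_\la.
\end{equation}
Since $q_c>\frac n{n-2}$, we have $p(t)>1$ for all $t\ge q_c$. The power of $\la$ in \eqref{free2} equals $n(\frac1{q_c'}-\frac1{q_c})-2$. So, for $\zeta\in\Omega_\delta$ and $\la=|\zeta|^{1/2}\ge1$, inserting \eqref{free2} and \eqref{ell} into \eqref{id} gives
\begin{equation}\label{free3}
\|R(\zeta)\|_{s\to q_c}\lesssim\la^{n(\frac1s-\frac1{q_c})-2},\qquad p(q_c)\le s\le q_c'.
\end{equation}

The following lemma disposes of the potential.

\begin{lemma}\label{compare}
Given $q_c\le q<\infty$, there is a $\Lambda\ge1$ such that every $u\in L^{q_c}(M)$ satisfies
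\begin{align}
\|u\|_{q_c}&\le2\|R(\zeta)(H_V-\zeta)u\|_{q_c}&&\text{if }\zeta\in\Omega_\delta,\ |\zeta|\ge\Lambda^2,\label{c1}\\
\|u\|_q&\le2\|G_\la(H_V+\la^2)u\|_q&&\text{if }\la\ge\Lambda.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Splitting $V$ at height $N$ and using H\"older's inequality, we have
\begin{equation}\label{split}
\|TV\|_{t\to t}\le\|T\|_{p(t)\to t}\,\|V{\bf 1}_{\{|V|>N\}}\|_{n/2}+N\|T\|_{t\to t}.
\end{equation}
Let $(T,t)$ be one of $(R(\zeta),q_c)$, $(G_\la,q_c)$ and $(G_\la,q)$. By \eqref{free3} and \eqref{ell}, $\|T\|_{p(t)\to t}=O(1)$. By \eqref{free2}, the inclusion $L^{q_c}\subset L^{q_c'}$ and \eqref{ell}, $\|T\|_{t\to t}$ tends to zero as $|\zeta|$ or $\la$ tends to infinity. Choosing first $N$ and then $\Lambda$, we get $\|TV\|_{t\to t}\le\frac12$ in all three cases.

The function on the right of \eqref{c1} or \eqref{c2} is $F=u+TVu$. Hence $u=\sum_{j\ge0}(-TV)^jF$ in $L^{q_c}$. If $F\in L^t$, this series also converges in $L^t$, and $\|u\|_t\le2\|F\|_t$.
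\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $q\ge q_c$. Put $s=p(q)$ in the case of \eqref{sob} and $s=2$ in the case of \eqref{qm}. In both cases
\[
1<s\le2<q_c\le q<\infty\quad\text{and}\quad\tfrac1s-\tfrac1q\le\tfrac2n,
\]
so \eqref{ell} applies from each of $L^s$, $L^2$ and $L^{q_c}$ to $L^q$. Let $u\in L^{q_c}$, $\zeta\in\Omega_\delta$, and suppose that $f=(H_V-\zeta)u\in L^s$. Set $\la=\max(\Lambda,|\zeta|^{1/2})$. Since $(H_V+\la^2)u=f+(\zeta+\la^2)u$, inequality \eqref{c2} yields
\begin{equation}\label{lift}
\|u\|_q\le2\|G_\la f\|_q+4\la^2\|G_\la u\|_q.
\end{equation}

If $|\zeta|\ge\Lambda^2$, we apply \eqref{ell} and then \eqref{c1} to obtain
\begin{equation}\label{both}
\|u\|_q\lesssim\la^{n(\frac1s-\frac1q)-2}\|f\|_s+\la^{n(\frac1{q_c}-\frac1q)}\|R(\zeta)f\|_{q_c}.
\end{equation}
When $s=p(q)$, condition \eqref{range1} says that $p(q_c)\le s\le q_c'$, and so the right side is $O(\|f\|_s)$ by \eqref{free3}. When $s=2$, the first term is $\la^{\sigma(q)-3/2}\|f\|_2$, and the second is $O(\la^{\sigma(q)-1}\|f\|_2)$ by \eqref{free1}.

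If $|\zeta|<\Lambda^2$, then \eqref{lift} gives $\|u\|_q\lesssim\|f\|_s+\|u\|_2$. To bound $\|u\|_2$, let
\[
w=u-(\zeta+\Lambda^2)(H_V+\Lambda^2)^{-1}u.
\]
Then $w\in L^{q_c}$ and $(H_V+\Lambda^2)w=f$. For these $\zeta$, the ratio $|\tau-\zeta|/(\tau+\Lambda^2)$ has a uniform positive lower bound on $\tau\ge0$. Therefore \eqref{spec}, the spectral theorem and \eqref{c2} give
\[
\|u\|_2\lesssim\|w\|_2\lesssim\|w\|_q\le2\|G_\Lambda f\|_q\lesssim\|f\|_s.
\]

We have now proved \eqref{sob}, as well as
\[
\|u\|_q\lesssim(1+|\zeta|)^{(\sigma(q)-1)/2}\|(H_V-\zeta)u\|_2,\qquad\zeta\in\Omega_\delta.
\]
The latter contains \eqref{qm} for $q\ge q_c$, because $\la^2-i\la\in\Omega_1$ for every $\la\ge1$. Finally, \eqref{qm} holds for $q=2$ by the spectral theorem, and $\sigma(q)$ is affine in $1/q$ for $2\le q\le q_c$. The remaining exponents thus follow from H\"older's inequality.
\end{proof}

\section{Bounds for the unperturbed operator}\label{sec3}

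We now derive Proposition~\ref{free} from \eqref{sogge}. We may assume that $M$ is connected. Fix $\zeta\in\Omega_\delta$ with $\la=|\zeta|^{1/2}\ge1$, and write
\[
R=R(\zeta),\quad\gamma=\dist(\zeta,\R_+),\quad\kappa=\la^{-\frac2{n+1}},\quad
\|v\|_E^2=\|\nabla v\|_2^2+\la^2\|v\|_2^2.
\]
The definition of $\Omega_\delta$ and the triangle inequality give
\begin{equation}\label{gamma}
\la\lesssim\gamma\le\la^2\quad\text{and}\quad|\zeta-\la^2|\le2\gamma.
\end{equation}
By H\"older's inequality and the embedding $H^1\subset L^{2n/(n-2)}$,
\begin{equation}\label{emb}
\|v\|_{q_c}^2\lesssim\kappa\|v\|_E^2.
\end{equation}

Sogge's theorem enters only through the estimate
\begin{equation}\label{half}
\|Rf\|_E^2\lesssim\kappa\la^2\gamma^{-1}\|f\|_{q_c'}^2.
\end{equation}
To verify it, note that $\la^{2/q_c}=\kappa\la$ and that $|\tau^2-\zeta|\ge\max(\gamma,|\tau^2-\la^2|)$ for $\tau\ge0$. If $\|f\|_{q_c'}=1$, then orthogonality, the dual of \eqref{sogge}, and \eqref{gamma} give
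\begin{align*}
\|Rf\|_E^2&\lesssim\sum_{k\ge1}k^{2/q_c}\sup_{k-1\le\tau<k}\frac{\tau^2+\la^2}{|\tau^2-\zeta|^2}\\
&\lesssim\sum_{k\le3\la}\frac{\kappa\la^3}{(\gamma+\la|k-\la|)^2}+\sum_{k>3\la}k^{2/q_c-2}
\lesssim\frac{\kappa\la^2}\gamma+\kappa\le\frac{2\kappa\la^2}\gamma.
\end{align*}
In particular $\|R\|_{q_c'\to2}^2\lesssim\kappa/\la=\la^{2\sigma(q_c)-2}$, which is \eqref{free1} by duality.

For \eqref{free2} we shall also need a local $L^2$ estimate of Morawetz type.

\begin{lemma}\label{mor}
Let $B=B(x_0,r)$ be a geodesic ball with $r\ge1/\la$. If $v\in C^\infty(M)$ and $F=(-\Delta_g-\zeta)v$, then
\[
\frac{\la^2}r\int_B|v|^2\,dx\lesssim\int_M|F|\,\bigl(|\nabla v|+\la|v|\bigr)\,dx.
\]
\end{lemma}

\begin{proof}
For smooth real functions $\psi$ and $b$, integration by parts gives
\begin{multline}\label{ibp}
\Re\int(-\Delta_g-\la^2)v\,\bigl(2\nabla\psi\cdot\nabla\bar v+b\bar v\bigr)\,dx\\
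=\int\Bigl(2\nabla^2\psi(\nabla v,\nabla\bar v)+(\Delta_g\psi-b)\bigl(\la^2|v|^2-|\nabla v|^2\bigr)-\tfrac12(\Delta_gb)|v|^2\Bigr)\,dx.
\end{multline}
Fix a smooth function on $M\times M$ that equals the squared distance near the diagonal and is positive off the diagonal, and let $D(x)$ be its value at $(x,x_0)$. Then $\nabla^2D=2g+O(D)$ and $|\nabla D|^2=4D+O(D^2)$, uniformly in $x_0$. This is seen in normal coordinates near $x_0$, and it is trivial elsewhere. We take
\[
\psi=(r^2+D)^{1/2},\qquad b=(n-1)\psi^{-1},\qquad\omega=r^2\psi^{-3}.
\]
Then $|\nabla\psi|^2=1-r^2\psi^{-2}+O(D)$ and $\psi\nabla^2\psi=g-d\psi\otimes d\psi+O(D)$. Since $D/\psi=O(1)$, it follows that
\[
\nabla^2\psi\ge(\omega-C)g\quad\text{and}\quad\Delta_g\psi-b=\omega+O(1).
\]
Also, since $n\ge3$ and $\psi\ge1/\la$,
\[
\Delta_gb=(n-1)\psi^{-3}\bigl(3|\nabla\psi|^2-n+O(D)\bigr)\le C\psi^{-1}\le C\la.
\]
So the right side of \eqref{ibp} is at least $\int\omega(|\nabla v|^2+\la^2|v|^2)\,dx-C\|v\|_E^2$, and $\omega\gtrsim1/r$ on $B$.

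On the left side, $(-\Delta_g-\la^2)v=F+(\zeta-\la^2)v$, and the other factor is $O(|\nabla v|+\la|v|)$. In view of \eqref{gamma}, we conclude that
\[
\frac{\la^2}r\int_B|v|^2\,dx\lesssim\int|F|\,\bigl(|\nabla v|+\la|v|\bigr)\,dx+\frac\gamma\la\|v\|_E^2.
\]
To handle the last term, suppose that $v\ne0$ and put $\tau=\|\nabla v\|_2^2/\|v\|_2^2$. Then $\int F\bar v\,dx=(\tau-\zeta)\|v\|_2^2$, while
\[
\tau+\la^2\le|\tau-\zeta|+2\la^2\le3\la^2\gamma^{-1}|\tau-\zeta|.
\]
Hence $\gamma\la^{-1}\|v\|_E^2\le3\la\int|F||v|\,dx$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{free2}]
Consider the symmetric bilinear form $Q(f,h)=\int h\,Rf\,dx$, with no complex conjugation, and let
\[
K=\sup\bigl\{|Q(f,f)|:\ \|f\|_{q_c'}=1\bigr\}.
\]
This is finite by \eqref{emb} and \eqref{half}, and $\|R\|_{q_c'\to q_c}\le2K$ by polarization. We must show that $K\lesssim\kappa$, and so we may assume that $K\ge\kappa$.

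\smallskip
\noindent\emph{Step 1: A local bound.} We claim that, for every ball $B$ of radius $r\ge1/\la$,
\begin{equation}\label{local}
\|Rf\|_{L^2(B)}^2\lesssim r\la^{-1}K\|f\|_{q_c'}^2.
\end{equation}
By density we may take $f$ smooth, with $\|f\|_{q_c'}=1$. By \eqref{id}, we have $Rf=G_\la f+(\zeta+\la^2)v$, where $v=G_\la Rf$ solves $(-\Delta_g-\zeta)v=G_\la f$. From \eqref{ell},
\[
\|G_\la f\|_{q_c'}\lesssim\la^{-2},\qquad
\|\nabla v\|_{q_c}+\la\|v\|_{q_c}\lesssim\la^{-1}\|Rf\|_{q_c}\le2\la^{-1}K.
\]
Lemma~\ref{mor} and H\"older's inequality therefore give $\la^4\|v\|_{L^2(B)}^2\lesssim r\la^{-1}K$. Since also $\|G_\la f\|_2^2\lesssim\kappa\la^{-2}\le r\la^{-1}K$ by \eqref{ell}, we obtain \eqref{local}.

\smallskip
\noindent\emph{Step 2: Splitting along a sphere.} Choose $N_0=N_0(M,g)$ so that, for all $r>0$, every ball of radius $2r$ is covered by $N_0$ balls of radius $r$. Set
\[
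c=\frac1{N_0+1},\qquad\theta=(1-c)^{2/q_c'-1}.
\]
Then $\theta<1$, because $q_c'<2$. Fix an integer $m$ with $\theta_1=\theta+4m^{-1/q_c'}<1$.

Let $\|f\|_{q_c'}=1$, and consider the probability measure $d\mu=|f|^{q_c'}dx$. As geodesic spheres have volume zero, $\max_x\mu(B(x,r))$ increases continuously from $0$ to $1$ with $r$. Choose $r\le\mathrm{diam}\,M$ for which this maximum equals $c$, and a point $x_0$ where it is attained. Then
\[
\mu(B(x_0,r))=c\quad\text{and}\quad\mu(B(x_0,2r))\le N_0c=1-c.
\]
Divide the annulus between these two balls into $m$ shells of equal width. One of them, say $B(x_0,a+r/m)\setminus B(x_0,a)$, has $\mu$-measure at most $1/m$. Write $f=f_0+f_1+f_2$, where $f_0$ is the restriction of $f$ to this shell and $f_1$ is its restriction to $B(x_0,a)$.

The numbers $\mu_j=\|f_j\|_{q_c'}^{q_c'}$, $j=1,2$, are each at most $1-c$, and their sum is at most $1$. Hence
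\[
\|f_1\|_{q_c'}^2+\|f_2\|_{q_c'}^2=\mu_1^{2/q_c'}+\mu_2^{2/q_c'}\le\theta.
\]
Now
\[
Q(f,f)=Q(f_1,f_1)+Q(f_2,f_2)+Q(f_0,f+f_1+f_2)+2Q(f_1,f_2),
\]
and the third term is at most $4m^{-1/q_c'}K$ in absolute value. Thus
\begin{equation}\label{gain}
|Q(f,f)|\le\theta_1K+2|Q(f_1,f_2)|.
\end{equation}

\smallskip
\noindent\emph{Step 3: The cross term.} It remains to show that
\begin{equation}\label{cross}
|Q(f_1,f_2)|\lesssim(\kappa K)^{1/2}.
\end{equation}
Indeed, taking the supremum in \eqref{gain} then gives $(1-\theta_1)K\lesssim(\kappa K)^{1/2}$, that is, $K\lesssim\kappa$.

Let $\rho=\max(r,1/\la)$. We shall replace $f_1$ by an $L^2$ function supported in $B(x_0,3\rho)$, so that \eqref{local} can be used. Put $\tilde\zeta=\zeta\pm i\la/\rho$, with the sign chosen so that $|\Im\tilde\zeta|=|\Im\zeta|+\la/\rho$. Then $\tilde\zeta\in\Omega_\delta$, $\la^2\le|\tilde\zeta|\le2\la^2$ and $\dist(\tilde\zeta,\R_+)\ge\la/\rho$. So \eqref{half}, applied at $\tilde\zeta$, shows that $w=R(\tilde\zeta)f_1$ satisfies
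\begin{equation}\label{w}
\|w\|_E^2\lesssim\kappa\la\rho.
\end{equation}
Take a smooth cutoff $0\le\eta\le1$ that equals one on $B(x_0,a)$, vanishes outside $B(x_0,a+\rho/m)$, and satisfies $|\nabla\eta|\lesssim\rho^{-1}$ and $|\Delta_g\eta|\lesssim\rho^{-2}$. Such a function is obtained by mollification, since $m$ is fixed and $\rho\lesssim1$. Then
\[
(-\Delta_g-\zeta)(\eta w)=f_1+h,\qquad
h=(\tilde\zeta-\zeta)\eta w-2\nabla\eta\cdot\nabla w-(\Delta_g\eta)w.
\]
The function $h$ vanishes outside $B(x_0,3\rho)$. As $\rho^{-1}\le\la$, it satisfies
\[
\|h\|_2\lesssim\rho^{-1}\|w\|_E\lesssim(\kappa\la/\rho)^{1/2}.
\]
Since $Rf_1=\eta w-Rh$ and $Q$ is symmetric,
\[
Q(f_1,f_2)=\int f_2\,\eta w\,dx-\int h\,Rf_2\,dx.
\]
By \eqref{local}, the second integral is bounded by a constant times
\[
(\kappa\la/\rho)^{1/2}\,(\rho K/\la)^{1/2}=(\kappa K)^{1/2}.
\]
If $\rho=r$, then $\eta f_2=0$ and the first integral vanishes. Otherwise $\rho=1/\la$, and by \eqref{emb} and \eqref{w} it is at most $\|w\|_{q_c}\lesssim\kappa\le(\kappa K)^{1/2}$. This proves \eqref{cross}, and with it Proposition~\ref{free}.
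\end{proof}

\section{Appendix: The operator $H_V$ and elliptic estimates}

We record here the standard facts that were used above. By the inequalities of H\"older and Sobolev,
\[
\int|V||u|^2\,dx\le C\|V{\bf 1}_{\{|V|>N\}}\|_{n/2}\|u\|_{H^1}^2+N\|u\|_2^2,
\]
and the coefficient of $\|u\|_{H^1}^2$ tends to zero as $N\to\infty$. So the quadratic form $\int(|\nabla u|^2+V|u|^2)\,dx$ is closed and bounded from below on $H^1(M)$. The associated self-adjoint operator is $H_V$. Its domain consists of the $u\in H^1(M)$ for which the distribution $-\Delta_gu+Vu$ lies in $L^2$, and $H_Vu$ is that distribution. Since $q_c<\frac{2n}{n-2}$, we have $\Dom(H_V)\subset L^{q_c}(M)$.

To prove \eqref{ell}, let $f$ be smooth and let $u=G_\la f=\int_0^\infty e^{-\la^2\tau}e^{\tau\Delta_g}f\,d\tau$. The heat semigroup is contractive on $L^s$, so $\|u\|_s\le\la^{-2}\|f\|_s$, and consequently $\|\Delta_gu\|_s\le2\|f\|_s$. The Calder\'on--Zygmund inequality \cite[Theorem 9.11]{GT} then gives
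\[
\|u\|_{W^{2,s}}\lesssim\|\Delta_gu\|_s+\|u\|_s\lesssim\|f\|_s,\qquad1<s<\infty.
\]
Both bounds in \eqref{ell} now follow from the Gagliardo--Nirenberg inequalities~\cite{Ni},
\[
\|u\|_t\lesssim\|u\|_{W^{2,s}}^{\alpha}\|u\|_s^{1-\alpha},\qquad
\|\nabla u\|_s\lesssim\|u\|_{W^{2,s}}^{1/2}\|u\|_s^{1/2},
\]
where $1<s\le t<\infty$ and $\alpha=\frac n2(\frac1s-\frac1t)\le1$.

\end{document}
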